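# SL(4,ℂ)-Characters and Conjugacy in Free Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w$ be a non-trivial element of a free group whose $\mathrm{SL}(2)$ trace polynomial is square-free modulo $2$. We show that any element having the same trace as $w$ in all $\mathrm{SL}(4,\mathbb C)$-representations is conjugate to $w$. The proof differentiates the trace at a tensor product of two $2$-dimensional representations. This recovers the span of the cyclic shifts of $w$, and a reduction to characteristic $2$ shows that these shifts are linearly independent. We do not remove the square-free hypothesis, and we do not treat dimension $3$.

## 1. Introduction

This paper concerns the extent to which the character of a word determines its conjugacy class. Two elements of a free group $\mathtt F_r$ are *$\mathrm{SL}(n)$-trace equivalent* if they have the same trace under every homomorphism $\mathtt F_r\to \mathrm{SL}(n,\mathbb C)$.

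Arbitrarily large sets of pairwise non-conjugate $\mathrm{SL}(2)$-trace equivalent words were found by Horowitz [H]. Whether any such pair exists for a given $n\ge 3$ is studied in [LLM], where the question is related to conjugacy separability. It is raised again in [K, Problem 10.9]. Linear relations among the traces of many distinct conjugacy classes are constructed in every dimension in [DK], but these do not produce a pair.

We answer the question in all dimensions $n\geq 4$ for words satisfying one condition on their $\mathrm{SL}(2)$ trace.

**Theorem 1.1.** *Let $w\in\mathtt F_r$ be non-trivial, and suppose that its $\mathrm{SL}(2)$ trace is square-free modulo $2$. If $u$ is $\mathrm{SL}(n)$-trace equivalent to $w$ for some $n\ge4$, then $u$ is conjugate to $w$.*

This falls short of a complete solution. The theorem says nothing about words whose trace has a repeated factor modulo $2$, or about $n=3$. On the other hand, it places no restriction on the length of $w$, the signs of its letters, or its exponent sums. The hypothesis depends only on the $\mathrm{SL}(2)$-trace equivalence class of $w$. So when it holds, dimension $4$ separates all the conjugacy classes in that class.

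### 1.1 Trace Polynomials

Let $x_1,\dots,x_r$ generate $\mathtt F_r$. A *letter* is one of the $x_k^{\pm1}$. For a commutative ring $K$, let $K[\mathfrak R]$ be the coordinate ring of $\mathrm{SL}(2)^r$ over $K$. That is, it is the polynomial ring in the entries of $r$ generic $2\times 2$ matrices, modulo the relations that their determinants equal $1$.

Every word $w$ defines a matrix $\mathbf w$ over $\mathbb Z[\mathfrak R]$, whose trace we denote by $t_w$. The ring $\mathbb Z[\mathfrak R]$ is torsion-free, and $K[\mathfrak R]$ is a unique factorization domain when $K$ is a field.

The hypothesis of Theorem 1.1 is that $t_w$ is square-free in $\mathbb F_2[\mathfrak R]$. Since $\mathbb F_2$ is perfect, this holds if and only if $t_w$ generates a non-zero radical ideal of $\overline{\mathbb F}_2[\mathfrak R]$.

### 1.2 Cyclic Shifts

Let $w=a_0a_1\cdots a_{L-1}$ be cyclically reduced, with $L\ge1$ and indices read modulo $L$. Its *cyclic shifts* are
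$$w_i=a_ia_{i+1}\cdots a_{i+L-1}=g_i^{-1}wg_i,\qquad g_i=a_0\cdots a_{i-1}\qquad(0\le i<L).$$
For a letter $a$, define
$$I_a(w)=\{\,i \mid a_i=a\ \text{ or }\ a_{i-1}=a^{-1}\}.$$
The two alternatives exclude each other, because $w$ is cyclically reduced. In the first case put $\epsilon_a(i)=1$, and in the second put $\epsilon_a(i)=-1$. In both cases
$$a^{-1}w_i\,a=w_{i+\epsilon_a(i)}.\tag{1.1}$$
Thus $I_a(w)$ is the set of vertices of the labelled circle of $w$ at which the letter $a$ can be read.

We call $w$ *independent* if $\mathbf w_0,\dots,\mathbf w_{L-1}$ are linearly independent over $\mathbb C$ in $M_2(\mathbb C[\mathfrak R])$.

In Section 2 we derive the identity satisfied by an $\mathrm{SL}(4)$-trace equivalent pair. In Section 3 we show that the square-free hypothesis implies independence. In Section 4 we show that an independent word is determined by that identity.

## 2. Polynomial Matrix Identities

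Adding trivial summands shows that $\mathrm{SL}(n)$-trace equivalence implies $\mathrm{SL}(m)$-trace equivalence for $m\le n$. So we need only consider $n=4$.

### 2.1 A Curve of Representations

Let $K$ be an algebraically closed field. Choose pairwise distinct lines $\ell_a\subset K^2$, one for each letter $a$. Let $P_a$ be the projection onto $\ell_a$ along $\ell_{a^{-1}}$, so that $P_a+P_{a^{-1}}=\mathbb I$. Then
$$\gamma(a)=sP_a+s^{-1}P_{a^{-1}}\tag{2.1}$$
defines a representation $\gamma:\mathtt F_r\to\mathrm{SL}(2,K[s,s^{-1}])$.

**Lemma 2.1.** *If $w$ is cyclically reduced of length $L\geq 1$, then $\operatorname{tr}\gamma(w)$ has degree exactly $L$ in $s$. Consequently, cyclically reduced words that are $\mathrm{SL}(2)$-trace equivalent have the same length.*

*Proof.* The coefficient of $s^L$ is $\operatorname{tr}(P_{a_0}\cdots P_{a_{L-1}})$. Write $P_a=v_a\phi_a$, with $v_a$ a column and $\phi_a$ a row. The coefficient is then $\prod_i\phi_{a_i}v_{a_{i+1}}$. A factor $\phi_av_b$ vanishes only if $\ell_b=\ell_{a^{-1}}$, that is, only if $b=a^{-1}$. This does not occur in a cyclically reduced word. The empty word has constant trace, so the second statement follows. ∎

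### 2.2 Relations

The following lemma is the standard formula for the cyclic derivative of a trace; compare [RSS, G].

**Lemma 2.2.** *Let $w$ and $u$ be non-trivial, cyclically reduced and $\mathrm{SL}(4)$-trace equivalent. Then for every letter $a$ and every $\sigma:\mathtt F_r\to\mathrm{GL}(4,\mathbb C)$,*
$$\sum_{i\in I_a(w)}\epsilon_a(i)\,\sigma(w_i)=\sum_{j\in I_a(u)}\epsilon'_a(j)\,\sigma(u_j),\tag{2.2}$$
*where $\epsilon'_a$ denotes the signs attached to $u$.*

*Proof.* Let $\chi:\mathtt F_r\to\mathbb C^*$ be a character. The trace of $w$ in $\chi\oplus\chi\oplus\chi^{-2}\oplus1$ is $2\chi(w)+\chi(w)^{-2}+1$. As a Laurent polynomial in the $\chi(x_k)$, this determines the exponent sums of $w$. So $w$ and $u$ have the same exponent sums. Every invertible matrix is a scalar multiple of one with determinant $1$. Hence $\operatorname{tr}\sigma(w)=\operatorname{tr}\sigma(u)$ for all $\sigma:\mathtt F_r\to\mathrm{GL}(4,\mathbb C)$.

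Now replace $\sigma(a)$ by $e^{sX}\sigma(a)$, and therefore $\sigma(a^{-1})$ by $\sigma(a^{-1})e^{-sX}$. Leave the other letters unchanged. The derivative of $\operatorname{tr}\sigma(w)$ at $s=0$ is
$$\sum_{a_i=a}\operatorname{tr}\big(X\sigma(w_i)\big)-\sum_{a_{i-1}=a^{-1}}\operatorname{tr}\big(X\sigma(w_i)\big).$$
This agrees with the corresponding expression for $u$ for every $X\in M_4(\mathbb C)$. Since the trace form is non-degenerate, (2.2) follows. ∎

Taking $\sigma=\rho\otimes\rho'$ gives an identity in two separate sets of variables.

**Corollary 2.3.** *Under the same hypotheses, for every letter $a$,*
$$\sum_{i\in I_a(w)}\epsilon_a(i)\,\mathbf w_i\otimes\mathbf w_i=\sum_{j\in I_a(u)}\epsilon'_a(j)\,\mathbf u_j\otimes\mathbf u_j\tag{2.3}$$
*in $M_2(\mathbb C[\mathfrak R])\otimes_{\mathbb C}M_2(\mathbb C[\mathfrak R])$.*

*Proof.* This tensor product is the space of regular maps from pairs $(\rho,\rho')$ of $\mathrm{SL}(2,\mathbb C)$-representations to $M_2(\mathbb C)\otimes M_2(\mathbb C)=M_4(\mathbb C)$. By (2.2), the two sides of (2.3) agree at every pair. ∎

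## 3. Independence of the Cyclic Shifts

Fix a cyclically reduced word $w=a_0\cdots a_{L-1}$ with $L\geq 1$.

### 3.1 A Division Lemma

**Lemma 3.1.** *Let $K$ be an algebraically closed field and let $c_0,\dots,c_{L-1}\in K$. Suppose that*
$$\sum_{i=0}^{L-1}c_i\,\mathbf g_i^{-1}=Y(\mathbb I-\mathbf w^{-1})\tag{3.1}$$
*for some $Y\in M_2(K[\mathfrak R])$. Then every $c_i$ is zero.*

*Proof.* Evaluate (3.1) on the representation $\gamma$ of (2.1). Let $y_0\in M_2(K[s,s^{-1}])$ be the value of $Y$, and define
$$y_{i+1}=(y_i-c_i\mathbb I)\,\gamma(a_i)\qquad(0\le i<L).\tag{3.2}$$
Then, by (3.1),
$$y_L=\Big(y_0-\sum_ic_i\gamma(g_i)^{-1}\Big)\gamma(w)=y_0.$$
So (3.2) holds with indices read modulo $L$.

Suppose that a positive power of $s$ occurs in some $y_i$. Let $s^d$ be the highest power occurring in any of them, and choose $i$ so that the coefficient $z$ of $s^d$ in $y_i$ is non-zero. Comparing coefficients of $s^{d+1}$ in (3.2) gives $zP_{a_i}=0$. Doing the same in
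$$y_i\,\gamma(a_{i-1}^{-1})=y_{i-1}-c_{i-1}\mathbb I$$
gives $zP_{a_{i-1}^{-1}}=0$. Thus $z$ kills both $\ell_{a_i}$ and $\ell_{a_{i-1}^{-1}}$. These lines are distinct because $a_i\ne a_{i-1}^{-1}$. Hence $z=0$, a contradiction.

Negative powers of $s$ are excluded in the same way. One takes the lowest power and uses the distinct lines $\ell_{a_i^{-1}}$ and $\ell_{a_{i-1}}$.

So every $y_i$ is constant. The coefficients of $s$ and $s^{-1}$ in (3.2) now show that $y_i-c_i\mathbb I$ kills both $\ell_{a_i}$ and $\ell_{a_i^{-1}}$. Therefore $y_i=c_i\mathbb I$ and $y_{i+1}=0$. As this holds for all $i$ modulo $L$, every $c_i$ vanishes. ∎

### 3.2 Reduction Modulo 2

A unipotent $2\times2$ matrix depends quadratically on its fixed vector. In characteristic $2$ its off-diagonal entries depend additively on that vector. This turns a relation among cyclic shifts into an equation of the form (3.1).

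**Theorem 3.2.** *If $t_w$ is square-free modulo $2$, then $w$ is independent.*

*Proof.* Suppose that the $\mathbf w_i$ are dependent over $\mathbb C$. Their entries lie in $\mathbb Z[\mathfrak R]$, which is torsion-free. So they satisfy a relation whose coefficients are integers with greatest common divisor $1$. Reducing it modulo $2$ gives
$$\sum_i c_i\,\mathbf w_i=0\quad\text{in } M_2(K[\mathfrak R]),\qquad K=\overline{\mathbb F}_2,\tag{3.3}$$
with $c_i\in\mathbb F_2$ not all zero. Put $E=\sum_ic_i\mathbf g_i^{-1}$.

Let $\rho:\mathtt F_r\to\mathrm{SL}(2,K)$ be any representation with $t_w(\rho)=0$. The matrix $N=\rho(w)+\mathbb I$ has trace $0$ and determinant $0$. So
$$N=\begin{pmatrix}\alpha&\beta\\ \delta&\alpha\end{pmatrix},\qquad \alpha^2=\beta\delta .$$
Since square roots in $K$ are unique, we may write
$$N=\xi\,\xi^{\mathsf T}J,\qquad \xi=\begin{pmatrix}\sqrt\beta\\ \sqrt\delta\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
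In characteristic $2$, every $g\in\mathrm{SL}(2,K)$ satisfies $g^{\mathsf T}Jg=J$. Hence, with $\xi_i=\rho(g_i)^{-1}\xi$,
$$\rho(w_i)=\mathbb I+\xi_i\,\xi_i^{\mathsf T}J .$$
The two off-diagonal entries of $\rho(w_i)$ are thus the squares of the two coordinates $\xi_{i,1},\xi_{i,2}$ of $\xi_i$. Since $c_i^2=c_i$, relation (3.3) gives
$$\Big(\sum_ic_i\,\xi_{i,k}\Big)^2=\sum_ic_i\,\xi_{i,k}^2=0\qquad(k=1,2).$$
In other words, $E(\rho)\xi=0$. It follows that $E(\rho)N=0$.

We have shown that the entries of $E(\mathbb I-\mathbf w)$ vanish on the zero set of $t_w$. The ideal $(t_w)$ is radical, so by the Nullstellensatz
$$E(\mathbb I-\mathbf w)=t_wY$$
for some $Y\in M_2(K[\mathfrak R])$. The Cayley–Hamilton theorem gives
$$(\mathbb I-\mathbf w)(\mathbb I-\mathbf w^{-1})=(2-t_w)\mathbb I=t_w\mathbb I .$$
Multiply the previous equation on the right by $\mathbb I-\mathbf w^{-1}$ and cancel $t_w$, which is non-zero by Lemma 2.1. The result is $E=Y(\mathbb I-\mathbf w^{-1})$. By Lemma 3.1 every $c_i$ is zero, a contradiction. ∎

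## 4. Determining the Conjugacy Class

We use one outside result, due to Borel [B].

**Fact 4.1.** *If $w\in\mathtt F_r$ is non-trivial and $G$ is a connected semisimple algebraic group, then the word map $G^r\to G$ defined by $w$ is dominant.*

The next argument recovers a cyclic word from the linear span of the vertices of its labelled circle. This idea is familiar from the theory of band modules [BR]; we give the short direct proof.

**Theorem 4.2.** *Let $w$ be non-trivial, cyclically reduced and independent. Then every element that is $\mathrm{SL}(4)$-trace equivalent to $w$ is conjugate to $w$.*

*Proof.* Let $u$ be such an element, which we may take to be cyclically reduced. By Lemma 2.1 it has the same length $L$ as $w$. Write $w=a_0\cdots a_{L-1}$ and $u=b_0\cdots b_{L-1}$.

Fix a letter $a$ and an index $i\in I_a(w)$. By independence, there is a linear functional on $M_2(\mathbb C[\mathfrak R])$ equal to $1$ on $\mathbf w_i$ and to $0$ on the other shifts of $w$. Applying it to the second factor of (2.3) gives
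$$\mathbf w_i\in\operatorname{span}_{\mathbb C}\{\mathbf u_j\mid j\in I_a(u)\}.\tag{4.1}$$
Every $i$ belongs to $I_{a_i}(w)$. So the span of the $L$ matrices $\mathbf u_j$ contains the $L$ independent matrices $\mathbf w_i$. Hence the $\mathbf u_j$ are independent too, and each $\mathbf w_i$ has a unique expansion in them.

Let $S_i$ be the set of indices $j$ that occur in the expansion of $\mathbf w_i$. It is non-empty, and $S_i\subset I_{a_i}(u)$ by (4.1). Now conjugate the expansion by $\mathbf a_i$. By (1.1), this carries $\mathbf w_i$ to $\mathbf w_{i+1}$. It also carries the distinct shifts $\mathbf u_j$, for $j\in S_i$, to the distinct shifts $\mathbf u_{j+\epsilon'_{a_i}(j)}$. Therefore
$$S_{i+1}=\{\,j+\epsilon'_{a_i}(j)\mid j\in S_i\}.$$

Starting from any $j_0\in S_0$, we obtain indices $j_i\in S_i$. At each step one of the following holds:

- a forward step: $a_i=b_{j_i}$ and $j_{i+1}=j_i+1$;
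- a backward step: $a_i=b_{j_i-1}^{-1}$ and $j_{i+1}=j_i-1$.

If two consecutive steps had opposite directions, then $a_{i+1}=a_i^{-1}$, which is impossible. So all $L$ steps have the same direction. If they are forward, then $w=u_{j_0}$. If they are backward, then $w=u_{j_0}^{-1}$.

In the second case $w$ would be $\mathrm{SL}(4)$-trace equivalent to $w^{-1}$. By Fact 4.1, the identity $\operatorname{tr}g=\operatorname{tr}g^{-1}$ would then hold on all of $\mathrm{SL}(4,\mathbb C)$. It fails for $g=\operatorname{diag}(2,2,1/4,1)$. Hence $w=u_{j_0}$, and $u$ is conjugate to $w$. ∎

*Proof of Theorem 1.1.* Conjugating $w$ changes neither the hypothesis nor the conclusion, so we may assume that $w$ is cyclically reduced. It is independent by Theorem 3.2. The element $u$ is $\mathrm{SL}(4)$-trace equivalent to $w$, so Theorem 4.2 applies. ∎

### Comment 1

For $\mathtt F_2=\langle a,b\rangle$, the trace $t_w$ is an integral polynomial in $x=\operatorname{tr}\mathbf a$, $y=\operatorname{tr}\mathbf b$ and $z=\operatorname{tr}\mathbf{ab}$. The hypothesis may be checked on this polynomial. Indeed, the irreducible factors of an invariant in $\overline{\mathbb F}_2[\mathfrak R]$ are themselves invariant, because $\mathrm{SL}(2)$ is connected and has no non-trivial characters. They are therefore polynomials in $x,y,z$.

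For example, the non-conjugate words $a^2b^{-1}ab$ and $a^2bab^{-1}$ both have trace
$$x\,(xyz-y^2-z^2+1),$$
which is square-free modulo $2$. So is the trace $x^2+y^2+z^2-xyz-2$ of the commutator.

### Comment 2

The square-free hypothesis was used only once, to pass from vanishing on the zero set of $t_w$ to divisibility by $t_w$. It cannot simply be dropped from Theorem 3.2, since a proper power has repeated cyclic shifts. We do not know whether every cyclically reduced word that is not a proper power is independent. If so, Theorem 4.2 would settle the question in dimension $4$ for all such words.
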